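\documentclass{article}
\usepackage[height=8.6in,width=6.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Gc}{\mathcal{G}}
\DeclareMathOperator{\trace}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short convergence proof for the Kotz fixed-point iteration\\ on positive definite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main convergence theorem of Sra and Hosseini: under a subspace condition on the data, the fixed-point iteration for the scatter matrix of a Kotz-type distribution converges to a unique fixed point. The proof has two ingredients: (i) capping the weights of the observations makes the iteration a strict contraction; and (ii) by the subspace condition, a sufficiently high cap is never reached. Banach's theorem then gives existence, uniqueness and convergence together, with a linear rate from every starting point. The argument makes no use of the likelihood, and existence of the maximum likelihood estimate follows as a corollary.
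\end{abstract}

\section{Introduction}
The scatter matrix of an elliptically contoured distribution is commonly estimated by repeated reweighting of the observations. Sra and Hosseini~\cite{SH} analysed this procedure through the geometry of the cone $\pp_d$ of $d\times d$ positive definite matrices. Their main convergence result~\cite[Thm.~47]{SH} concerns \emph{Kotz-type distributions}, whose densities on $\reals^d$ are proportional to $\det(S)^{-1/2}\varphi(x^TS^{-1}x)$, where
\[
  \varphi(t)=t^{\alpha-d/2}\exp\bigl(-(t/b)^\beta\bigr),\qquad \alpha,b,\beta>0.
\]
For observations $x_1,\ldots,x_n$ and $h=-\varphi'/\varphi$, the iteration is
\begin{equation}
  \label{eq.iter}
  S_{k+1}=\Gc(S_k),\qquad \Gc(S):=\frac2n\sum_{i=1}^n h(x_i^TS^{-1}x_i)\,x_ix_i^T.
\end{equation}
Their result says that~\eqref{eq.iter} converges to a unique fixed point when $0<\beta<2$, $\alpha\le d/2$, and no subspace holds too many observations. We prove this statement for the same parameters and under the same condition on the data (Theorem~\ref{thm.main}). The only tools are elementary linear algebra and Banach's fixed-point theorem.

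\subsection*{Motivation}
The proof in~\cite{SH} has two separate halves. One shows that $\Gc$ strictly decreases distances in the Thompson metric, so that a theorem of Edelstein~\cite{Ed} gives convergence \emph{provided} a fixed point exists. The other supplies the fixed point by minimising the negative log-likelihood, which must be shown to diverge at the boundary of $\pp_d$ and at infinity. This second half is delicate, because eigenvalues may degenerate at different rates; the argument given in~\cite[Lem.~44]{SH} lets the diverging ones grow at a common rate.

The classical theory of Kent and Tyler~\cite{KT} also obtains existence from the likelihood, as does the later account of D\"umbgen, Pauly and Schweizer~\cite{DPS}. Their convergence results need $h$ to be nonincreasing, which here means $\beta\le1$. For $\beta=1$, Hosseini et al.~\cite{HSTB} study a rescaled iteration without presupposing a fixed point.

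The closest precedent for our argument is the work of Cohen and Peng~\cite[\S3]{CP} on $\ell_p$ Lewis weights, which amounts to the endpoint $\alpha=d/2$ with $p=2\beta$. They apply Banach's theorem to the logarithms of the weights, and we take both this viewpoint and the comparison step in Lemma~\ref{lem.contract} from them. Jambulapati et al.~\cite[\S2.1]{JLLS} extend the method to losses satisfying a lower growth condition, which fails here when $\alpha<d/2$. Indeed, no global contraction constant can be expected in that range, since a fixed point need not exist.

Our contribution is to make Banach's theorem apply in the whole range, by capping the weights and bounding the subsolutions. This one step replaces both the coercivity analysis and Edelstein's theorem. The devices behind it are classical. Truncation followed by an a priori bound is standard in nonlinear analysis (\emph{cf.}~\cite{Sch}), and the idea of extracting an overpopulated subspace from a degenerating sequence of scatter matrices goes back at least to Tyler~\cite{Ty}. We have not found this combination in the literature.

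\subsection*{Outline}
Section~\ref{sec.weights} rewrites the iteration in terms of weights and proves two lemmas. Section~\ref{sec.kotz} deduces the theorem, which completes the proof, and then records some consequences. Numbered results of~\cite{SH} refer to the arXiv version; none of them is used in our proofs.

\section{Fixed-point iteration in the space of weights}
\label{sec.weights}
Fix nonzero vectors $x_1,\ldots,x_n$ spanning $\reals^d$, and constants $a\ge0$, $c>0$ and $0<\beta<2$. For $t>0$ and $w\in\reals_+^n$, put
\[
  u(t):=\frac{a+ct^\beta}{t},\qquad M(w):=\sum_{i=1}^n w_ix_ix_i^T.
\]
If all $w_i$ are positive, then $M(w)\succ0$, where $\succ$ and $\preceq$ refer to the L\"owner order.

\begin{defn}[Weight maps]
  For $w\in\reals_{++}^n$ let $t_i(w):=x_i^TM(w)^{-1}x_i$. The \emph{weight map} $F$ and its version $F_N$ \emph{capped} at $N>0$ are the self-maps of $\reals_{++}^n$ given by
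  \[
    F(w)_i:=u(t_i(w)),\qquad F_N(w)_i:=\min\{F(w)_i,\,N\}.
  \]
  We call $w$ a \emph{subsolution} if $w\le F(w)$ coordinatewise.
\end{defn}

We measure distances on $\reals_{++}^n$ by $\delta(v,w):=\max_i|\log v_i-\log w_i|$. This metric is complete, since taking logarithms identifies it with the maximum norm on $\reals^n$. Summing over the coordinates shows that
\begin{equation}
  \label{eq.sandwich}
  \delta(v,w)\le r\quad\Longrightarrow\quad e^{-r}M(w)\preceq M(v)\preceq e^{r}M(w).
\end{equation}

\subsection{Capped maps are contractions}
The slope of $\log u$ against $\log t$ can approach $-1$ only where $u$ is large. The cap removes that region.

\begin{lemma}
  \label{lem.contract}
  For each $N>0$ there is $q\in(0,1)$ such that $\delta(F_N(v),F_N(w))\le q\,\delta(v,w)$ for all $v,w\in\reals_{++}^n$.
\end{lemma}
\begin{proof}
  Inverting~\eqref{eq.sandwich} gives $|\log t_i(v)-\log t_i(w)|\le\delta(v,w)$. It therefore suffices to show that $\min\{g,\log N\}$ has a Lipschitz constant below one, where $g(s):=\log u(e^s)$. The derivative
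  \[
    g'(s)=\beta\,\frac{ce^{\beta s}}{a+ce^{\beta s}}-1\ \in\ (-1,\beta-1]
  \]
  is nondecreasing, so $J:=\{g\le\log N\}$ is an interval, possibly empty. If $a=0$, then $g'\equiv\beta-1$. If $a>0$, then every $s\in J$ satisfies $ae^{-s}\le N$, whence $g'(s)\ge g'(\log(a/N))>-1$. As $0<\beta<2$, in both cases $|g'|\le q$ on $J$ for some $q<1$. Outside $J$, the continuous function $\min\{g,\log N\}$ is constant.
\end{proof}

\subsection{Subsolutions are bounded}
For a subspace $L\subseteq\reals^d$, let $n_L$ be the number of indices $i$ with $x_i\in L$. The condition on the data is
\begin{equation}
  \label{eq.cond}
  a\,n_L<\dim L\qquad\text{for every subspace } L\neq\{0\}.
\end{equation}
We use one fact about matrices: for $A\succ0$ and $\tau\ge0$,
\begin{equation}
  \label{eq.rankone}
  xx^T\preceq\tau A\quad\Longleftrightarrow\quad x^TA^{-1}x\le\tau.
\end{equation}
This holds because $x^TA^{-1}x$ is the largest eigenvalue of $A^{-1/2}xx^TA^{-1/2}$. The left-hand form contains no inverse, so it survives passage to a singular limit.

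\begin{lemma}
  \label{lem.bound}
  If~\eqref{eq.cond} holds, there is $R>0$ such that every subsolution $w$ has $\max_iw_i\le R$.
\end{lemma}
\begin{proof}
  Let $w$ be a subsolution and write $t_i=t_i(w)$, so that $w_it_i\le a+ct_i^\beta$. Since $w_ix_ix_i^T\preceq M(w)$, \eqref{eq.rankone} gives $t_i\le1/w_i$. A second use of~\eqref{eq.rankone} yields
  \begin{equation}
    \label{eq.key}
    w_ix_ix_i^T\ \preceq\ w_it_i\,M(w)\ \preceq\ (a+cw_i^{-\beta})\,M(w).
  \end{equation}
  Suppose that $\max_jw_j\to\infty$ along a sequence of subsolutions. Passing to a subsequence, we may assume that $w/\max_jw_j\to v\in[0,1]^n$, with $v\ne0$. For $i\in I:=\{i:v_i>0\}$ we have $w_i\to\infty$, so dividing~\eqref{eq.key} by $\max_jw_j$ and taking the limit gives
  \[
    v_ix_ix_i^T\preceq a\,M(v),\qquad i\in I.
  \]
  On $L:=\operatorname{span}\{x_i:i\in I\}$, the matrix $M(v)$ restricts to a positive definite operator $A$. Applying~\eqref{eq.rankone} inside $L$, we obtain
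  \[
    \dim L=\trace(A^{-1}A)=\sum_{i\in I}v_i\,x_i^TA^{-1}x_i\le a|I|\le a\,n_L,
  \]
  which contradicts~\eqref{eq.cond}.
\end{proof}

\section{Application to Kotz-type distributions}
\label{sec.kotz}
For the Kotz family, $\frac2nh$ is the function $u$ of \S\ref{sec.weights} with
\[
  a=\frac{d-2\alpha}{n},\qquad c=\frac{2\beta}{nb^\beta}.
\]
Hence $\Gc(M(w))=M(F(w))$. The observations are taken to be nonzero, as they must be for $\Gc$ to be defined when $h$ is singular at $0$. In the remaining case, $a=0$ and $\beta\ge1$, zero observations contribute nothing and can be deleted, keeping $c$ fixed.

\subsection{Convergence of the iteration}

\begin{theorem}[{\emph{cf.}~\cite[Thm.~47]{SH}}]
  \label{thm.main}
  Let $0<\beta<2$, $0<\alpha\le d/2$ and $b>0$. Suppose that the observations span $\reals^d$ and, if $\alpha<d/2$, that
  \begin{equation}
    \label{eq.condSH}
    \frac{n_L}{n}<\frac{\dim L}{d-2\alpha}\qquad\text{for every subspace $L$ with } 0<\dim L<d.
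  \end{equation}
  Then $\Gc$ has exactly one fixed point $S_*\in\pp_d$, and iteration~\eqref{eq.iter} converges to it from every $S_0\in\pp_d$. Moreover, for each $S_0$ there are $r\ge0$ and $q\in(0,1)$ such that
  \begin{equation}
    \label{eq.rate}
    e^{-rq^k}S_*\preceq S_{k+1}\preceq e^{rq^k}S_*,\qquad k=0,1,\ldots.
  \end{equation}
\end{theorem}
\begin{proof}
  Condition~\eqref{eq.cond} holds: it is trivial if $a=0$, and otherwise it is~\eqref{eq.condSH} together with $an=d-2\alpha<d$. Let $R$ be the bound from Lemma~\ref{lem.bound}.

  \emph{Existence.} Take any $N>R$. By Lemma~\ref{lem.contract} and Banach's theorem, $F_N$ has a fixed point $w^*$. Since $w^*=F_N(w^*)\le F(w^*)$, it is a subsolution, so its coordinates are at most $R<N$. The cap is thus not reached, and $F(w^*)=w^*$. Consequently $S_*:=M(w^*)$ is fixed by $\Gc$, and $w^*$ is fixed by $F_N$ for \emph{every} $N>R$.

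  \emph{Convergence.} Given $S_0$, put $w^0_i:=u(x_i^TS_0^{-1}x_i)$ and $w^{k+1}:=F(w^k)$, so that $S_{k+1}=M(w^k)$. Let $r:=\delta(w^0,w^*)$, choose $N>e^rR$, and let $q$ be the contraction constant of $F_N$. We show by induction that $\delta(w^k,w^*)\le rq^k$. If this holds for $k$, then
  \[
    \delta(F_N(w^k),w^*)\le rq^{k+1}\le r,
  \]
  so the coordinates of $F_N(w^k)$ are at most $e^rR<N$. Again the cap is not reached, and $F_N(w^k)=w^{k+1}$. This completes the induction, and~\eqref{eq.sandwich} gives~\eqref{eq.rate}.

  \emph{Uniqueness.} The iteration started at any fixed point is constant and converges to $S_*$.
\end{proof}

\subsection{Maximum likelihood estimation}
Existence of the maximum likelihood estimate~\cite[Thm.~45]{SH} is an input to the original proof. For the parameters of Theorem~\ref{thm.main} it now comes out as a consequence, through the familiar convexity of the objective along geodesics~\cite{Wi,DPS}.

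\begin{corr}
  Under the hypotheses of Theorem~\ref{thm.main}, $S_*$ is the unique maximiser of the likelihood.
\end{corr}
\begin{proof}
  Up to a positive factor and an additive constant, the negative log-likelihood is
  \[
    K(S)=\log\det S+\sum_i\rho(x_i^TS^{-1}x_i),\qquad \rho(t):=a\log t+\tfrac c\beta t^\beta,\qquad \rho'=u.
  \]
  After a linear change of coordinates we may assume that $S_*$ is the identity. Write $S=e^{-H}$ with $H$ symmetric, and $t_i=x_i^Tx_i$. Jensen's inequality in an eigenbasis of $H$ gives $x_i^Te^Hx_i\ge t_i\exp(x_i^THx_i/t_i)$. Since $s\mapsto\rho(t_ie^s)$ is increasing and convex, it follows that
  \[
    \rho(x_i^TS^{-1}x_i)\ge\rho(t_i)+u(t_i)\,x_i^THx_i.
  \]
  By the fixed-point equation, the last terms sum to $\trace H=-\log\det S$. Thus $K(S)\ge K(S_*)$. Finally, any minimiser is a zero of $\nabla K(S)=S^{-1}(S-\Gc(S))S^{-1}$, and hence equals $S_*$.
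\end{proof}

\begin{remark}[The subspace condition is necessary]
  Suppose that $\Gc$ has a fixed point, again normalised to be the identity, and let $t_i=x_i^Tx_i$. The matrix $\sum_{x_i\in L}u(t_i)x_ix_i^T$ is dominated by the identity and has range in $L$. Taking its trace gives $\sum_{x_i\in L}(a+ct_i^\beta)\le\dim L$, which implies~\eqref{eq.cond}.
\end{remark}

\begin{remark}[The bound $\beta<2$ cannot be dropped]
  For $\alpha=d/2$ we have $\Gc(\lambda S)=\lambda^{1-\beta}\Gc(S)$. If $S_*$ is a fixed point, the iterates from $\lambda S_*$ are therefore $\lambda^{(1-\beta)^k}S_*$, and these do not converge when $\beta\ge2$ and $\lambda\ne1$. In particular, the companion statement~\cite[Thm.~49]{SH}, printed with the range $\beta\ge1$, cannot hold for all such $\beta$.
\end{remark}

\begin{remark}[General log-contractive maps]
  The abstract result~\cite[Thm.~37]{SH} treats any self-map $\Gc$ of $\pp_d$ that strictly decreases the Thompson distance $\delta_T(S,S')=\|\log(S^{-1/2}S'S^{-1/2})\|$ between distinct points. It says that if $\Gc$ has a fixed point $S_*$, then every orbit converges to it. We did not need this result, but for completeness we recall the standard argument (\emph{cf.}~\cite{Ed}). The distances $r_k=\delta_T(S_k,S_*)$ are nonincreasing. If they all exceeded some $\varepsilon>0$, the orbit would stay in the compact set $\{S:\varepsilon\le\delta_T(S,S_*)\le r_0\}$. There the continuous positive function $\delta_T(S,S_*)-\delta_T(\Gc(S),S_*)$ has a minimum $\eta>0$, which would force $r_k\le r_0-k\eta$ for all $k$, a contradiction.
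\end{remark}

\section{Conclusion}
Along any orbit, the Kotz iteration on weights coincides with a Banach contraction. The restriction $\beta<2$ enters only through the slope of one scalar function, and the subspace condition only through one trace computation. The cap is purely a device of the proof and leaves the algorithm unchanged. For $\alpha<d/2$, the bound $R$ comes from a compactness argument, so we obtain a linear rate but no explicit estimate of $q$ in terms of the data alone.

\end{document}
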